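\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\F{\mathcal{F}}
\def\Ric{\mathop{\rm Ric}\nolimits}
\def\Div{\mathop{\rm div}\nolimits}
\def\id{\mathop{\rm id}\nolimits}

\begin{document}

\title{Closed and spatially compact conformally flat Lorentzian manifolds with special holonomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We prove that a closed conformally flat Lorentzian manifold with special holonomy is a quotient of a plane wave, and we determine all plane waves that occur. These manifolds are geodesically complete, apart from one family on hyperbolic torus bundles in dimension 3 and one on Inoue surfaces in dimension 4. We also describe the globally hyperbolic manifolds with a compact Cauchy hypersurface. Among them there are complete ones with the holonomy algebra $\mathfrak{sim}(n)$, and we find their universal covers.
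\end{abstract}

\section{Introduction and the main results}

Kurita \cite{Kur} showed that a conformally flat Riemannian manifold either has the full orthogonal holonomy algebra or is locally a product of spaces of constant curvature. Lorentzian signature allows one more possibility. A Lorentzian manifold $(M,g)$ of dimension $n+2$ has {\it special holonomy} if its holonomy algebra preserves an isotropic line, but no proper non-degenerate subspace. The algebra is then contained in
$$\mathfrak{sim}(n)=(\R\oplus\mathfrak{so}(n))\ltimes\R^n.$$
The invariant line is unique, so it defines a parallel distribution $\ell$ of isotropic lines on $M$. Any Lorentzian manifold with such a distribution is called a {\it Walker manifold}. The distribution $\ell^\perp$ is tangent to a foliation $\F$ by totally geodesic null hypersurfaces, and a function $\lambda$ is defined by $\Ric|_\ell=\lambda\id$.

Galaev \cite{Gal} found the local form of all conformally flat Walker metrics for $n\geq2$. The indecomposable ones have the holonomy algebra $\mathfrak{sim}(n)$, except for the plane waves
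\begin{equation}\label{pw}
g_a=2dvdu+|dx|^2+a(u)|x|^2(du)^2,\qquad a\not\equiv0,
\end{equation}
whose holonomy algebra is $\R^n$. He asked for examples with good global properties, in particular for globally hyperbolic ones. Here we solve the corresponding classification problem under each of the two natural compactness assumptions: $M$ is closed, or $M$ has a compact Cauchy hypersurface.

For a smooth function $a$ on an open interval $I$, let $M_a$ be the manifold $I\times\R\times\R^n\ni(u,v,x)$ with the metric \eqref{pw}. Its geometry is governed by the equation
\begin{equation}\label{hill} y''=a(u)y.\end{equation}
The first two theorems assume neither completeness nor the existence of a Killing field.

\begin{theorem}\label{T1}
Let $(M,g)$ be a closed, non-flat, conformally flat Walker manifold of dimension $n+2\geq3$. Then its universal cover is isometric to some $M_a$. In particular, the holonomy algebra is $\R^n$, and $\mathfrak{sim}(n)$ does not occur.
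\end{theorem}

\begin{theorem}\label{T2}
Let $a\not\equiv0$. The manifold $M_a$ covers a closed Lorentzian manifold $M$ if and only if, after an affine change of $u$, one of the following mutually exclusive conditions holds.
\begin{itemize}
\item[1)] $I=\R$, and \eqref{hill} has a positive periodic solution.
\item[2)] $I=\R$, $n$ is even, $a$ is periodic, and all solutions of \eqref{hill} are bounded.
\item[3)] $I=\R$, $n$ is even, and \eqref{hill} has positive solutions with $y_\pm(u+T)=r^{\pm1}y_\pm(u)$, where $T>0$ and $r>1$. Moreover, some monic integer polynomial of degree $n$ has $n/2$ roots on each of the circles $|z|=r^{\pm1}$.
\item[4)] $I=(0,\infty)$, $n\leq2$, and \eqref{hill} has a positive solution with $y(ru)=r^{-1/n}y(u)$. Here $r>1$ is an eigenvalue of a matrix in ${\rm GL}(n+1,\Z)$ whose other eigenvalues have modulus $r^{-1/n}$.
\end{itemize}
Unless $a$ is a negative constant, a finite cover of $M$ is a bundle over the circle whose fibres are nilmanifolds and are the leaves of $\F$. In case 1), $M$ is globally conformal to a flat manifold. In cases 1)--3), $M$ is geodesically complete. In case 4) it is incomplete, and it is finitely covered by a hyperbolic torus bundle ($n=1$) or by a manifold diffeomorphic to an Inoue surface ($n=2$).
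\end{theorem}

\begin{corollary}\label{C1}
A closed conformally flat Lorentzian manifold with special holonomy of dimension at least $5$ is geodesically complete, and it or a double cover has a parallel null vector field. If the dimension is also odd, the metric is globally conformal to a flat one. All three assertions fail in dimension $3$, and the first two fail in dimension $4$.
\end{corollary}

A globally hyperbolic manifold is {\it spatially compact} if it has a compact Cauchy hypersurface $\Sigma$. We may take $\Sigma$ smooth and spacelike \cite{BS}. We write $(H^n,h)$ for the hyperbolic space of curvature $-1$, and $dS_2$ for the de Sitter plane of curvature $1$.

\begin{theorem}\label{T3}
Let $(M,g)$ be a spatially compact, globally hyperbolic, conformally flat Walker manifold of dimension $n+2\geq4$. Then exactly one of the following holds.
\begin{itemize}
\item[1)] $\lambda\equiv0$, and $g$ is locally of the form \eqref{pw}, where $a$ may vanish.
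\item[2)] $\lambda>0$ everywhere, and the metric $\lambda g$ is locally isometric to $dS_2\times H^n$.
\item[3)] $\lambda<0$ everywhere, $\Sigma$ is a bundle over the circle whose fibres are spherical space forms, and $M$ is null incomplete.
\end{itemize}
\end{theorem}

\begin{theorem}\label{T4}
Let $(M,g)$ be as in Theorem \ref{T3}, with the holonomy algebra $\mathfrak{sim}(n)$. Then $M$ is geodesically complete if and only if its universal cover is $\R^2\times H^n$ with the metric
\begin{equation}\label{ds}
\phi(u)^2\big(2dvdu+(1+v^2)(du)^2+h\big),
\end{equation}
where $\phi$ is non-constant and lies between two positive constants. Such manifolds exist for every $n\geq2$.
\end{theorem}

Theorem \ref{T4} answers the question of \cite{Gal}. Globally hyperbolic manifolds with special holonomy, without the condition of conformal flatness, were constructed in \cite{BM,Baz}.

Corollary \ref{C1} belongs to a line of completeness theorems for closed Lorentzian manifolds. Carri\`ere \cite{Car} treated flat metrics, and Klingler \cite{Kli} metrics of constant curvature. Leistner and Schliebner \cite{LS} treated pp-waves, and Mehidi and Zeghib \cite{MZ} all manifolds with a global parallel null vector field. In our setting such a field is not given, even locally, and the main task is to produce it.

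Compact quotients of plane waves have been studied in several other situations. Kath and Olbrich \cite{KO} treated the symmetric ones, which include the constant functions $a$ in Theorem \ref{T2}. For the locally homogeneous case see \cite{HKMZ}. The homogeneous three-dimensional example in case 4) is the geometry Lorentz-SOL of Dumitrescu and Zeghib \cite{DZ}. Derdzi\'nski, Roter and Terek \cite{DR,DT} studied closed manifolds with non-zero parallel Weyl tensor. Our way of constructing quotients from invariant spaces of solutions, and the distinction between translations and dilations of $u$, follow these works.

Section \ref{S2} contains the local facts that we need. Theorems \ref{T1} and \ref{T2} are proved in Sections \ref{S3} and \ref{S4}, and Theorems \ref{T3} and \ref{T4} in Sections \ref{S5} and \ref{S6}. Section \ref{S7} is devoted to dimension 4. We do not list the deck groups up to conjugacy, and we do not classify complete manifolds that satisfy neither compactness assumption. All manifolds are smooth and connected.

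\section{The Schouten tensor of conformally flat Walker metrics}\label{S2}

Put $(X\wedge Y)Z=g(Y,Z)X-g(X,Z)Y$. Let $L=\frac1n\big(\Ric-\frac{s}{2(n+1)}\id\big)$ be the Schouten operator, where $s$ is the scalar curvature. A conformally flat metric satisfies
\begin{equation}\label{cf}
R(X,Y)=LX\wedge Y+X\wedge LY,\qquad(\nabla_XL)Y=(\nabla_YL)X.
\end{equation}
In this section $(M,g)$ is a conformally flat Walker manifold. For a nowhere vanishing section $p$ of $\ell$ we write $\nabla p=\theta\otimes p$. The form $d\theta$ does not depend on $p$. The first lemma is contained in \cite{Gal} for $n\geq2$.

\begin{lemma}\label{L1}
For $Z\in\ell^\perp$ and arbitrary $X,Y$ we have
\begin{gather}
Lp=\tfrac\lambda2p,\qquad LZ+\tfrac\lambda2Z\in\ell,\qquad(\nabla_XL)p=\tfrac12X(\lambda)p,\label{Lp}\\
d\theta(X,Y)p=g(Y,p)(L+\tfrac\lambda2)X-g(X,p)(L+\tfrac\lambda2)Y.\label{dth}
\end{gather}
The function $\lambda$ is constant on the leaves of $\F$. For $n\geq2$, every hypersurface of a leaf that is transversal to $\ell$ has constant curvature $-\lambda$.
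\end{lemma}

{\bf Proof.} Since $g(R(X,Y)p,Z)=0$, we have $R(p,Z)=0$, that is, $Lp\wedge Z+p\wedge LZ=0$. Applying this operator to $p$, with $Z\notin\ell$, gives $g(Lp,p)=g(Lp,Z)=0$. Hence $Lp=\mu p$, and then $LZ+\mu Z\in\ell$. From $\Ric=nL+({\rm tr}\,L)\id$ we get $\lambda=2\mu$. Differentiating $Lp=\mu p$ gives the last identity in \eqref{Lp}, and \eqref{dth} is the formula \eqref{cf} for $R(X,Y)p$.

The tensor $g((\nabla_XL)p,Y)$ is symmetric in $X,Y$, so $d\lambda\wedge p^\flat=0$. Finally, $R(X,Y)$ acts on $\ell^\perp/\ell$ as $-\lambda X\wedge Y$ for $X,Y\in\ell^\perp$. On a hypersurface as in the statement, the induced connection of $\ell^\perp/\ell$ is the Levi-Civita connection. $\Box$

\medskip
Next we use the classical immersion of a conformally flat manifold into the null cone \cite{AD}. Let $U\subset M$ be simply connected and open. Let $u$ be a submersion on $U$ whose level sets are connected and tangent to $\ell^\perp$.

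\begin{lemma}\label{L2}
There are an isometric immersion $F$ of $U$ into the null cone of $\R^{2,n+2}$ and a curve $\gamma(u)$ in this cone such that
\begin{equation}\label{cone}
\langle F,\gamma\rangle=0,\qquad\langle F,\gamma'\rangle=1,\qquad\langle\gamma',\gamma'\rangle=\lambda.
\end{equation}
In particular, $\gamma$ and $\gamma'$ are linearly independent.
\end{lemma}

{\bf Proof.} Extend $g$ to the bundle $\R F\oplus TU\oplus\R F^*$, where $F,F^*$ are null, orthogonal to $TU$, and $\langle F,F^*\rangle=1$. By \eqref{cf}, the metric connection
$$D_XF=X,\quad D_XF^*=LX,\quad D_XY=\nabla_XY-g(X,Y)F^*-g(LX,Y)F$$
is flat. It identifies all fibres with $\R^{2,n+2}$ and turns $F$ into an isometric immersion. For $p=\nabla u$, the symmetry of the Hessian gives $\theta=\chi\,du$ for a function $\chi$. Therefore
$$D_Xp=du(X)\big(\chi p-F^*-\tfrac\lambda2F\big).$$
So $\gamma=-p$ depends only on $u$, and $\gamma'=F^*+\frac\lambda2F+\chi\gamma$. $\Box$

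\medskip
If $\phi$ is positive and constant on the leaves, then $\ell$ is also parallel for $\phi^2g$. The pair $(\phi F,\gamma/\phi)$ satisfies \eqref{cone} for this metric, whose function $\lambda$ is $\lambda/\phi^2$. So wherever $\lambda\neq0$, the metric $|\lambda|g$ satisfies the hypothesis of the next lemma. The normal form is equivalent to the one in \cite[Theorem 2]{Gal}, but we need its relation to $\gamma$.

\begin{lemma}\label{L3}
Let $\lambda\equiv\epsilon=\pm1$, and let $(F,\gamma)$ satisfy \eqref{cone}. Then there are functions $v,x$ on $U$ such that $(u,v,x)$ is locally a chart and
\begin{equation}\label{nf}
g=2dvdu+h_\epsilon+\big(\epsilon v^2+k(u)-2\kappa_u(x)\big)(du)^2.
\end{equation}
Here $x$ takes values in the quadric $\langle x,x\rangle=-\epsilon$ of $\R^{1,n}$ ($\epsilon=1$) or of $\R^{n+1}$ ($\epsilon=-1$), $h_\epsilon$ is the metric of this quadric, and $\kappa_u$ is a linear form. The kernel of $L+\frac\epsilon2$ is the tangent space of the quadric, and
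\begin{equation}\label{L2k}
L^2-\tfrac14\id=\kappa_u(x)\,du\otimes\nabla u.
\end{equation}
The forms $\kappa_u$ vanish identically if and only if ${\rm span}(\gamma,\gamma',\gamma'')$ is constant.
\end{lemma}

{\bf Proof.} Put $k=\langle\gamma'',\gamma''\rangle$ and $\eta=\epsilon\gamma''+\frac k2\gamma$. Then $\eta$ is null, orthogonal to $\gamma'$, and $\langle\eta,\gamma\rangle=-1$. So $\mathcal E={\rm span}(\gamma,\gamma',\eta)$ is non-degenerate. Trivialize $\mathcal E^\perp$ by an orthonormal frame whose derivative lies in $\mathcal E$. If $x\in\mathcal E^\perp$ has constant coordinates, then $x'$ is orthogonal to $\gamma$ and $\gamma'$, so $x'=\kappa_u(x)\gamma$. This proves the last assertion.

By \eqref{cone}, $F=\epsilon\gamma'+x-v\gamma$ with $x\in\mathcal E^\perp$ and $\langle x,x\rangle=-\epsilon$. Hence
$$dF=\big(\eta-\tfrac k2\gamma+\kappa_u(x)\gamma-v\gamma'\big)du+dx-\gamma\,dv,$$
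which gives \eqref{nf}. The null normal of $F$ with $\langle F,F^*\rangle=1$ is $F^*=\gamma'-\frac\epsilon2F-\epsilon v\gamma$. By the Gauss equation $dF^*=dF\circ L$. Differentiating, we obtain
$$L=\tfrac\epsilon2\id-\epsilon\Pi+\epsilon\kappa_u(x)\,du\otimes\partial_v,$$
where $\Pi$ is the projection to the tangent space of the quadric and $\partial_v=\nabla u$. The remaining assertions follow. $\Box$

\begin{lemma}\label{L4}
Let $\lambda\equiv0$, and let $\ell$ be oriented. The set $O=\{L^2\neq0\}$ is a union of leaves. On $O$ there are a section $P$ of $\ell$, a unit section $X$ of $\ell^\perp$ and a function $\chi$ such that $L^2=P^\flat\otimes P$ and, for all $A\in\ell^\perp$,
\begin{equation}\label{PX}
\nabla P=\chi P^\flat\otimes P,\quad\nabla_AX\in\ell,\quad\nabla_PX=0,\quad A(\chi)=g(X,A).
\end{equation}
If $O$ is empty, then $d\theta=0$. In this case $L=-a\,p^\flat\otimes p$ for each local parallel section $p$ of $\ell$, with $a$ constant along the leaves.
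\end{lemma}

{\bf Proof.} By \eqref{Lp}, $L=p^\flat\otimes Z+Z^\flat\otimes p$ with $Z\in\ell^\perp$, so $L^2=|Z|^2p^\flat\otimes p$. On $O$ put $P=|Z|p$ and $X=Z/|Z|$, and write $\nabla P=\theta\otimes P$. For arbitrary $A,B$,
$$(\nabla_AL)B=\theta(A)LB+g(P,B)\nabla_AX+g(\nabla_AX,B)P.$$
This expression is symmetric in $A,B$. Its product with $X$ is $\theta(A)g(P,B)$, so $\theta=\chi P^\flat$. In particular $P^\flat$ is closed.

Now let $A\in\ell^\perp$ and $g(P,B)=1$. The symmetry, taken modulo $\ell$, gives $\nabla_AX\in\ell$. By \eqref{dth}, $A(\chi)P=d\theta(A,B)P=LA=g(X,A)P$. By \eqref{cf} and \eqref{Lp} we have $\nabla_PL=0$, and so $\nabla_PX=0$.

The tensor $L^2$ is parallel along $\ell^\perp$ on $O$ and on the interior of its complement, hence everywhere. Thus $O$ is a union of leaves. If $O$ is empty, then $Z\in\ell$, and the last assertions follow from \eqref{dth} and \eqref{cf}. $\Box$

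\medskip
The next lemma replaces the divergence theorem on open unions of leaves. On a closed manifold, ``bounded'' refers to any Riemannian metric.

\begin{lemma}\label{L5}
Let $W$ be an open union of leaves of a foliation of a closed manifold. Let $m$ be a finite measure on $W$ with smooth positive density. A bounded smooth vector field $Y$ on $W$ tangent to the leaves is complete. If $\Div_mY$ is also bounded, then $\int_W\Div_mY\,dm=0$.
\end{lemma}

{\bf Proof.} The leaves are complete for the induced Riemannian metric, so $Y$ has a flow $\varphi_t$ on $W$. The integral of the Jacobian $\exp\int_0^t(\Div_mY)\circ\varphi_s\,ds$ equals $m(W)$ for all $t$. Differentiate at $t=0$, using dominated convergence. $\Box$

\section{Proof of Theorem \ref{T1}}\label{S3}

Passing to a double cover, we may fix a nowhere vanishing section $p_0$ of $\ell$. Fix also a complement $S$ of $\ell$ in $\ell^\perp$. Let $q_0$ be the null vector field orthogonal to $S$ with $g(p_0,q_0)=1$.

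\begin{proposition}\label{P1}
On a closed conformally flat Walker manifold, $\lambda\equiv0$ and $L^2\equiv0$.
\end{proposition}

{\bf Proof.} {\bf Step 1: $\lambda$ is constant.} Otherwise, by Sard's theorem, it takes a regular value $c\neq0$. Near the compact hypersurface $\{\lambda=c\}$, the field $p=\nabla\lambda$ spans $\ell$, and $\theta=\chi\,d\lambda$. By \eqref{dth}, $p(\chi)=\lambda$. But $p$ is tangent to the hypersurface, so $p(\chi)=0$ at a maximum point of $\chi$ on it. This is a contradiction.

{\bf Step 2: $\lambda=0$.} Otherwise we rescale $g$ so that $\lambda=\epsilon=\pm1$, and pass to a cover on which $\ker(L+\frac\epsilon2)$ is oriented. Let $\omega$ be the volume form of this subbundle, extended by zero on its orthogonal complement. In the chart \eqref{nf}, $\omega$ is the volume form of $h_\epsilon$, so it is closed. In the same chart $d\theta=\epsilon\,dv\wedge du$. Hence, with $\theta$ defined by $p_0$, the exact form $d(\theta\wedge\omega)$ is a volume form on a closed manifold. This is impossible.

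{\bf Step 3: $L^2=0$.} Suppose that the set $O$ of Lemma \ref{L4} is not empty. We use the volume of $g$ on $O$. For a section $Y$ of $\ell^\perp$ and an orthonormal frame $e_i$ of $S$,
$$\Div Y=g(\nabla_{p_0}Y,q_0)+\sum_ig(\nabla_{e_i}Y,e_i).$$
By \eqref{PX}, $\Div P=\Div X=0$. The field $P$ is bounded, since $P^\flat\otimes P=L^2$.

The field $X$ need not be bounded, so we replace it by its component $X_0=X+\beta P$ in $S$, which is a bounded unit field. Its divergence
$$P(\beta)=\Div X_0=-g(X_0,\nabla_{p_0}q_0)$$
is bounded as well. Put $\psi=\beta\arctan\chi$. Since $P(\chi)=0$ and $X_0(\chi)=1$, the function $P(\psi)$ is bounded, and
$$\Div\big((\arctan\chi)X_0\big)=\frac1{1+\chi^2}+P(\psi).$$
By Lemma \ref{L5}, the integral of the left side over $O$ is zero.

By the same lemma, $P$ has a flow $\varphi_t$ on $O$, and this flow preserves the volume. Hence, for every $T>0$,
$$\int_OP(\psi)=\int_O\frac{\psi\circ\varphi_T-\psi}T.$$
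The last integrand is bounded by $\sup|P(\psi)|$. It tends to zero in measure as $T\to\infty$, because $\psi\circ\varphi_T$ and $\psi$ have the same distribution. So $\int_OP(\psi)=0$. We get $\int_O(1+\chi^2)^{-1}=0$, a contradiction. $\Box$

\medskip
By Lemma \ref{L4}, $d\theta=0$. Thus $\ell$ has a parallel section on the universal cover $\widetilde M$, but the deck transformations may rescale it. The next statement does not require conformal flatness. The idea of studying neighbourhoods of fixed size along an incomplete geodesic comes from \cite{Car}.

\begin{proposition}\label{P2}
On a closed Walker manifold with $d\theta=0$, all geodesics tangent to $\ell^\perp$ are complete.
\end{proposition}

{\bf Proof.} Let $\|\cdot\|$ be the Riemannian norm that agrees with $g$ on $S$ and makes $p_0,q_0$ orthonormal and orthogonal to $S$. Lift everything to $\widetilde M$. There is a parallel field $p=fp_0$ with $f>0$, and $\log f$ is Lipschitz. Put $q=q_0/f$. Then
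$$\nabla_pq=\nabla_{p_0}q_0+\theta(p_0)q_0$$
is a bounded section of $S$.

{\bf Step 1: $p$ is complete.} Let $\rho(z)\in(0,\infty]$ be the forward life time of the integral curve of $p$ through $z$. If $\varphi^0_t$ is the flow of $p_0$, then
$$\rho(z)=\int_0^\infty\frac{dt}{f(\varphi^0_tz)}.$$
So $\rho$ is lower semicontinuous. Suppose that $\rho(z)<\infty$, and let $c(s)$, $0\leq s<\rho(z)$, be the integral curve. Since $\log f$ is Lipschitz, $f(c(s))\to\infty$. In particular $f$ has a positive lower bound on $c$.

Take $W\in T_z\widetilde M$ and extend it to a parallel field along $c$. Write
$$W(s)=\alpha(s)p+\xi(s)+\beta q,\qquad\xi(s)\in S,$$
where $\beta=g(W,p)$ is constant. From $\nabla_sW=0$ we obtain
$$\alpha'=g(\xi,\nabla_pq),\qquad\nabla_s\xi=-\alpha'p-\beta\nabla_pq.$$
The parameter interval is bounded, so $|\xi|$ and $|\alpha'|$ are at most $C\|W\|$, where $C$ depends only on $z$. Therefore $\alpha(s)$ has a limit $\alpha_*(W)$ as $s\to\rho(z)$, and this limit is linear in $W$. The vector $W_1(s)=\xi(s)+\beta q$ satisfies $\|W_1(s)\|\leq C'\|W\|$.

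By the compactness of $M$, for small $W$ the curve $y(s)=\exp_{c(s)}W_1(s)$ is defined for all $s<\rho(z)$ and stays at a bounded distance from $c(s)$. Hence $f(y(s))\to\infty$, and $y$ is inextendible. We have $\nabla_sW_1=-\alpha'p$, and $p$ is parallel. So the Jacobi field of the variation $\exp_{c(s)}(tW_1(s))$ is $(1-t\alpha')p$, and $y'=(1-\alpha')p$. For small $W$ we have $|\alpha'|<1$, and we conclude that
$$\rho(y(0))=\rho(z)-\alpha_*(W)+\alpha(0).$$
The point $\exp_zW$ is obtained from $y(0)$ by the flow of $p$ for the time $\alpha(0)$. Thus, for all small $W$,
$$\rho(\exp_zW)=\rho(z)-\alpha_*(W).$$

It follows that the set $\{\rho<\infty\}$ is open, and that $\rho$ is smooth on it and affine along geodesics. An affine function is bounded on a finite segment. So, by semicontinuity, a geodesic segment cannot leave this set. Hence the set is all of $\widetilde M$.

The field $\rho p$ does not change when $p$ is multiplied by a positive constant, so it descends to $M$. Its divergence is $p(\rho)=-1$, which is impossible on a closed manifold. Therefore $\rho\equiv\infty$. The same argument applies to $-p$.

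{\bf Step 2: the remaining geodesics.} Consider the unit speed curves $\sigma$ with $\dot\sigma\in S$ and $\nabla_{\dot\sigma}\dot\sigma\in\ell$. They are the trajectories of a vector field on the unit sphere bundle of $S$ over $M$, so they are defined on $\R$. On $\widetilde M$ write $\nabla_{\dot\sigma}\dot\sigma=b(t)p$, and let $\varphi_t$ be the flow of $p$. If $\ddot w=-b$, then $\varphi_{w(t)}(\sigma(t))$ is a geodesic. Every unit speed geodesic tangent to $\ell^\perp$ arises in this way. $\Box$

\medskip
We now finish the proof of Theorem \ref{T1}. On $\widetilde M$ write $p=\nabla u$, so that $L=-a\,du\otimes p$. Let $c:I\to\widetilde M$ be a maximal null geodesic with $u(c(t))=t$, and regard $a$ as a function on $I$ by means of $c$. Choose parallel orthonormal fields $e_i$ along $c$ that are orthogonal to $p$ and $\dot c$. By Proposition \ref{P2}, the map
$$\Phi_c(u,v,x)=\exp_{c(u)}(vp+x^ie_i)$$
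is defined on $I\times\R^{n+1}$.

We compute its differential along the geodesic with the velocity $W=vp+x^ie_i$. Since $R(\ell^\perp,\ell^\perp)=0$, the derivatives in $v$ and $x^i$ are the parallel translates of $p$ and $e_i$. The Jacobi field $J$ corresponding to $u$ satisfies $J'(0)=0$ and $J''=R(W,J)W=a|x|^2p$. So $\partial_u\Phi_c$ is the parallel translate of $\dot c+\frac12a|x|^2p$. Thus $\Phi_c:M_a\to\widetilde M$ is a local isometry. It maps each complete leaf $\{u\}\times\R^{n+1}$ onto a leaf of $\F$.

The geodesics of $M_a$ that are transversal to the leaves satisfy $d^2x/du^2=ax$, and $u$ is an affine parameter on them. Hence every geodesic of $M_a$ extends as long as $u\in I$.

Suppose that the images of $\Phi_c$ and $\Phi_{c'}$ intersect. Then $c'$ meets the image of $\Phi_c$. So it lifts to $M_a$ over the whole interval $I$, and it meets all leaves in that image. By symmetry, the two images coincide. The images are open and cover $\widetilde M$, so $\Phi_c$ is onto and $u(\widetilde M)=I$. Consequently all geodesic segments of $\widetilde M$ lift to $M_a$. By \cite[Theorem 7.28]{ON}, $\Phi_c$ is a covering, and so it is an isometry. $\Box$

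\section{Proof of Theorem \ref{T2}}\label{S4}

Let $\mathcal S$ be the two-dimensional space of solutions of \eqref{hill}, and put $\mathcal V=\mathcal S\otimes\R^n$. The maps
$$(u,v,x)\mapsto\big(u,\ v+c-\xi'(u)\cdot(x+\tfrac12\xi(u)),\ x+\xi(u)\big),\qquad c\in\R,\ \xi\in\mathcal V,$$
are isometries of $M_a$. They form a Heisenberg group $\mathcal H$ with the centre $\mathcal Z=\{\xi=0\}$. Its commutator is given by the Wronskian, which is a symplectic form on $\mathcal V$.

An isometry preserves the image $\ell$ of $L$. So it induces an affine map $\tau(u)=bu+b_0$ of $I$ that preserves $a(du)^2$. Conversely, each such $\tau$ lifts to the isometry $(\tau(u),v/b,x)$. The group ${\rm O}(n)\ltimes\mathcal H$ is transitive on the null frames containing $\partial_v$ at the points of a leaf, so it contains all isometries fixing $u$. Hence the isometries with $b>0$ form the group
$$G=(A\times{\rm O}(n))\ltimes\mathcal H,$$
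where $A$ is the group of the maps $\tau$ with $b>0$. An element $(\tau,O)$ acts on $\mathcal Z$ by $1/b$, and on $\mathcal V$ by $\Theta\otimes O$. Here $\Theta y=y\circ\tau^{-1}$ and $\det\Theta=1/b$. The group $G$ also permutes the graphs $x=\xi(u)$. This defines an affine action on $\mathcal V$, in which $\mathcal H$ acts by translations.

Suppose that $M=M_a/\Gamma$ is closed. Passing to a double cover, we assume that $\Gamma\subset G$. The group $\Gamma$ acts cocompactly on $I$, so $I$ is $\R$ or a half-line. If $I=\R$ and $b\neq1$, we may assume that $\tau(u)=bu$ with $b<1$. Then $a(u)=b^{2j}a(b^ju)\to0$ as $j\to\infty$, which is excluded. So there are two cases:
\begin{itemize}
\item[$\bullet$] $I=\R$ and $A$ consists of translations. Then $M$ is complete, and $\partial_v$ descends to $M$.
\item[$\bullet$] $I=(0,\infty)$ and $A$ consists of dilations. Then $M$ is incomplete.
\end{itemize}
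In both cases $A$ is isomorphic to $\Z$ or $\R$.

We use two standard results \cite[Chapter II and Theorem 8.24]{Rag}. The first is due to Malcev. A discrete subgroup of $\mathcal H$ is a cocompact lattice in a unique connected subgroup. Any automorphism preserving it acts on the Lie algebra of that subgroup by a matrix in ${\rm GL}(\cdot,\Z)$. The second is a theorem of Auslander. For a discrete subgroup of $G$, the closure of its image in $G/\mathcal H$ has a solvable identity component. In $A\times{\rm O}(n)$ such a component is abelian.

\begin{lemma}\label{L6}
Let $\Delta\subset G$ be discrete, and suppose that the closure $B$ of its image in $A\times{\rm O}(n)$ is connected. Let $\mathcal V_0$ be the largest subspace of $\mathcal V$ on which $B$ acts unipotently. Then $\Delta$ has a fixed point in the affine space $\mathcal V/\mathcal V_0$.
\end{lemma}

{\bf Proof.} The group $B$ is abelian, so $\Delta\cap\mathcal H$ contains $[\Delta,\Delta]$. Let $\mathfrak n_0$ be the Lie algebra of the connected subgroup in which $\Delta\cap\mathcal H$ is a lattice, and let $E_0$ be its image in $\mathcal V$.

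The characteristic polynomial of $\delta\in\Delta$ on $\mathfrak n_0$ has integer coefficients. It is the product of the characteristic polynomials on $E_0$ and on the intersection of $\mathfrak n_0$ with the centre of $\mathcal H$. Both factors extend to continuous functions on $B$. Since $B$ is connected, the product is constant, and so it is a power of $z-1$. Therefore $E_0\subset\mathcal V_0$, and $\Delta$ acts on $\mathcal V/\mathcal V_0$ through an abelian group.

The weights of $B$ on this quotient are non-trivial. So some $\delta\in\Delta$ has no eigenvalue $1$ there. Its unique fixed point is fixed by all of $\Delta$. $\Box$

\medskip
{\bf The case when $a$ is a negative constant.} Let $a=-\omega^2$. The isometry $(u,v,x)\mapsto(u+\pi/\omega,v,-x)$ is central in $G$. So it descends to the orientation cover of $M$, which is aspherical, and there it is homotopic to the identity. Hence it preserves the orientation, and $n$ is even. Thus condition 2) holds. We exclude this case in the proof of necessity below.

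\medskip
{\bf The image of $\Gamma$ in $A$ is discrete.} Suppose that it is dense in $A=\R$. Then $a$ is a positive constant, or $a=c/u^2$ with $c\neq0$. The exponents of \eqref{hill} are $\pm\sqrt a$, respectively the roots of $\alpha(\alpha-1)=c$. They have non-zero real parts.

The closure of the image of $\Gamma$ in $\R\times{\rm O}(n)$ projects onto $\R$ with a compact kernel, so it has finitely many components. Lemma \ref{L6} applies to a subgroup of finite index, and $\mathcal V_0=0$. This subgroup fixes some $\xi\in\mathcal V$, and so it preserves the unbounded function $|x-\xi(u)|$. This contradicts the compactness of $M$.

\medskip
{\bf The fibres.} The kernel $\Gamma_0$ of $\Gamma\to A$ now acts cocompactly on each leaf. Apply Lemma \ref{L6} to a subgroup of finite index in $\Gamma_0$ for which $B$ is a torus. Then $\mathcal V_0=\mathcal S\otimes K$, where $K\subset\R^n$ is the fixed space of $B$. We obtain an invariant function $|x^\perp-\xi(u)|$, where $x^\perp$ is the component of $x$ in $K^\perp$. This function is bounded on a leaf, so $K=\R^n$ and $B$ is trivial.

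Hence $\Lambda=\Gamma\cap\mathcal H$ has finite index in $\Gamma_0$. Let $N$ be the connected subgroup in which $\Lambda$ is a lattice. It acts properly, and hence freely, on each leaf. The closed aspherical manifolds $\Lambda\backslash N$ and $\Lambda\backslash\R^{n+1}$ have the same fundamental group, so $\dim N=n+1$. Thus $N$ is simply transitive on each leaf.

We have $\mathcal Z\subset N$, since otherwise $N$ would be abelian and would define an isotropic subspace of dimension $n+1$ in $\mathcal V$. So $E=N/\mathcal Z\subset\mathcal V$ has dimension $n$, and
\begin{equation}\label{ev}
E\to\R^n,\quad\xi\mapsto\xi(u),\quad\text{is bijective for every }u\in I.
\end{equation}
In particular, if $0\neq y\otimes w\in E$, then $y$ has no zeros.

Take $\delta\in\Gamma$ with a non-trivial image in $A$. The group generated by $\delta$ and $\Lambda$ has finite index in $\Gamma$, and it gives the required bundle over the circle. The operator $\Theta\otimes O$ of $\delta$ preserves $E$, and $\delta$ acts on the Lie algebra $\mathfrak n$ of $N$ by a matrix in ${\rm GL}(n+1,\Z)$. Replacing $\delta$ by $\delta^2$ if necessary, we assume that $\Theta$ has no negative eigenvalues.

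\medskip
{\bf Translations.} Here $a$ is periodic and $\det\Theta=1$. There are three possibilities.

Suppose that $\Theta\neq\id$ is unipotent. The unipotent part $\Theta\otimes\id$ of $\Theta\otimes O$ preserves $E$, and so it fixes a non-zero vector $y\otimes w\in E$. Then $y$ is periodic and has no zeros. This is case 1).

Suppose that $\Theta$ is the identity or has non-real eigenvalues. Then $\mathcal S$ has a basis $y_1,y_2$ such that $y_1^2+y_2^2$ is periodic, and all solutions are bounded. The derivative of $\arg(y_1+iy_2)$ is a non-zero constant divided by $y_1^2+y_2^2$, so this argument takes all real values. The determinant of \eqref{ev} is a homogeneous polynomial of degree $n$ in $(y_1,y_2)$. It has no zeros in $\R^2\setminus\{0\}$, so $n$ is even. This is case 2).

Suppose that $\Theta$ has eigenvalues $r^{\pm1}$ with $r>1$. Then
$$E=(y_+\otimes E_+)\oplus(y_-\otimes E_-),$$
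where $y_\pm$ are the eigenvectors. The determinant on $\mathfrak n$ is $\pm1$, so $\dim E_+=\dim E_-=n/2$. In particular $y_\pm$ have no zeros. The characteristic polynomial on $\mathfrak n$, divided by $z-1$, is the polynomial required in case 3).

\medskip
{\bf Dilations.} We may assume that $\tau(u)=u/r$ with $r>1$. Then $\delta$ acts on $\mathcal Z$ by $r$, and $\det\Theta=r$. If the eigenvalues of $\Theta$ had equal moduli, the determinant on $\mathfrak n$ would have modulus $r^{1+n/2}\neq1$. So the eigenvalues are $r^{\alpha_\pm}$, with $\alpha_++\alpha_-=1$ and $\alpha_+>\alpha_-$. As before, $E$ splits into subspaces $y_\pm\otimes E_\pm$, of some dimensions $k_\pm$, and
$$1+k_+\alpha_++k_-\alpha_-=0.$$
It follows that $\alpha_-<0$, that $\alpha_+>1$, and that both numbers are rational.

For a root $\zeta$ of the characteristic polynomial on $\mathfrak n$, put $\nu(\zeta)=\log_r|\zeta|$. Then $\nu(\zeta)\in\{1,\alpha_+,\alpha_-\}$, and $r$ is the only root with $\nu=1$. Since $r$ is an algebraic unit, the splitting field has an automorphism $\sigma$ with $|\sigma r|<1$, that is, with $\nu(\sigma r)=\alpha_-$. If $j$ is a denominator of $\nu(\zeta)$, then $(\zeta\bar\zeta)^j=r^{2j\nu(\zeta)}$. Applying $\sigma$ and taking moduli, we get
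\begin{equation}\label{galois}
\nu(\sigma\zeta)+\nu(\sigma\bar\zeta)=2\alpha_-\nu(\zeta).
\end{equation}
The left side is at least $2\alpha_-$. For $\nu(\zeta)=\alpha_+$ the right side is less than $2\alpha_-$. Therefore $k_+=0$ and $\alpha_-=-1/n$.

Now put $\zeta=\sigma^{-1}r$ in \eqref{galois}. We obtain $1+\nu(\sigma\bar\zeta)=2/n^2$, where $\nu(\sigma\bar\zeta)$ is $1$ or $-1/n$. This gives $n=1$ or $n=2$. (This last bound is also proved in \cite{MMP}, in connection with Riemannian Weyl connections.)

Thus case 4) holds, with $y=y_-$. The space $E=y\otimes\R^n$ is isotropic, so the fibres are tori. Let $n=2$. The characteristic polynomial has no root $\pm1$, so it is an irreducible cubic. If all its roots were real, they would be $r$ and $\pm r^{-1/2}$, and their sum $r$ would be an integer. So two roots are non-real. The mapping torus of such a matrix is the underlying manifold of an Inoue surface \cite{In}.

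\medskip
{\bf Existence.} Let $y_1,\dots,y_n$ be positive solutions of \eqref{hill}. The substitution $x^i\mapsto y_ix^i$, $v\mapsto v-\frac12\sum y_iy_i'(x^i)^2$ transforms $g_a$ into
\begin{equation}\label{rosen}
2dvdu+\sum_iy_i(u)^2(dx^i)^2.
\end{equation}
All translations in $(v,x)$ are isometries of this metric.

In case 1) take all $y_i$ equal to the periodic solution $y$. Then \eqref{rosen} descends to a torus. The metric $y^{-2}g_a$ is flat. Since $y\int y^{-2}$ is unbounded, $y$ is the only bounded solution up to a factor. So $y$ is invariant under all isometries, and $y^{-2}g_a$ descends to every quotient.

In case 2) choose a complex solution $y$ with independent real and imaginary parts such that $\Theta y=e^{i\vartheta}y$. Identify $\R^n$ with $\mathbb C^{n/2}$, and put $E=y\,\mathbb C^{n/2}$ and $O=e^{-i\vartheta}$. Then \eqref{ev} holds, and the preimage $N\subset\mathcal H$ of $E$ is a Heisenberg group centralized by $\delta=(\tau,O)$. For a lattice $\Lambda\subset N$, the group $\langle\delta\rangle\times\Lambda$ acts freely, properly and cocompactly on $M_a\cong\R\times N$.

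In case 3) take the direct sum of the companion matrices of the irreducible factors of the polynomial. It lies in ${\rm GL}(n,\Z)$ and is diagonalizable over $\mathbb C$. So it is conjugate over $\R$ to $r^{-1}O_+\oplus rO_-$ with orthogonal $O_\pm$. Use each of $y_\pm$ exactly $n/2$ times in \eqref{rosen}. The isometry
$$(u,v,x_+,x_-)\mapsto(u+T,\ v,\ r^{-1}O_+x_+,\ rO_-x_-)$$
normalizes a lattice of translations, and the resulting quotient is closed.

In case 4) the matrix is conjugate over $\R$ to $r\oplus r^{-1/n}O$ with orthogonal $O$. Take all $y_i=y$, and use the isometry $(u,v,x)\mapsto(u/r,\ rv,\ r^{-1/n}Ox)$ in the same way.

The cases 1)--3) exclude each other, because the fastest growing solutions have linear, bounded and exponential growth, respectively. This proves Theorem \ref{T2}. $\Box$

\medskip
Corollary \ref{C1} follows from Theorems \ref{T1} and \ref{T2}. Its assertions fail for the manifolds in case 4). They are incomplete, and $\partial_v$ is rescaled by their deck transformations. For $n=1$ they are not globally conformal to flat manifolds. Indeed, a flat metric in the conformal class would be complete by \cite{Car}. Null completeness is a conformal invariant on closed manifolds, while the null geodesics transversal to $\F$ are incomplete.

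\section{Proof of Theorem \ref{T3}}\label{S5}

The integral curves of $\ell$ are inextendible null curves, so each meets $\Sigma$ exactly once. This defines a projection $\pi:M\to\Sigma$. The foliation $\F$ is the preimage of a co-oriented foliation of $\Sigma$ of codimension one. The leaves in $\Sigma$ are complete, and by Lemma \ref{L1} they have constant curvature $-\lambda$. The function $\lambda$ is determined by its restriction to $\Sigma$.

\medskip
{\bf Case $\lambda\equiv0$.} Suppose that the set $O$ of Lemma \ref{L4} is not empty, and put $W=O\cap\Sigma$. The closed form $P^\flat$ is bounded on $W$. Its product with the volume of the leaves is a finite measure $m$. For a field tangent to the leaves, $\Div_m$ is the leafwise divergence.

By \eqref{PX}, the leafwise gradient $X_0$ of $\chi|_W$ is a unit field parallel along the leaves. So
$$\Div_m\big((\arctan\chi)X_0\big)=(1+\chi^2)^{-1}>0,$$
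which contradicts Lemma \ref{L5}. Hence $O$ is empty. The computation of $\Phi_c$ in Section \ref{S3} is local, and it gives the form \eqref{pw}.

\medskip
{\bf Case $\lambda<0$ at some point.} The leaf of $\Sigma$ through this point is closed and has a finite fundamental group. By Reeb's global stability theorem \cite[Theorem 6.1.5]{CC}, all leaves are diffeomorphic to it and are the fibres of a bundle over the circle. Hence they all have positive curvature, and $\lambda<0$ everywhere.

Suppose that all geodesics tangent to $\ell$ are complete. Then they are also complete for $|\lambda|g$. Apply Lemma \ref{L3} to this metric on $\pi^{-1}(U)$, where $U\subset\Sigma$ is a small coordinate box. The function $v$ is an affine parameter along $\ell$. So $(u,x,v)$ identifies $\pi^{-1}(U)$ with $U\times\R$, and $U$ is the graph of a bounded function.

Orient time so that $-\partial_v$ is future directed. The points with large $v$ then lie in the past of $\Sigma$. The curves given by
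$$x={\rm const},\qquad2\frac{dv}{du}=v^2-k(u)+2\kappa_u(x)$$
are null, and they are future directed for increasing $u$. If the initial value of $v$ is large, then $v$ increases to $+\infty$ within an arbitrarily short interval of $u$. We obtain a future inextendible causal curve in the past of $\Sigma$. This is impossible for a Cauchy hypersurface. So $M$ is null incomplete.

\medskip
{\bf Case $\lambda\geq0$, $\lambda\not\equiv0$.} On $\{\lambda>0\}$ we apply Lemma \ref{L3} to $\lambda g$. Put $Q=\kappa_u(x)$. By \eqref{L2k}, the tensor $Q(du)^2$ is globally defined on this set.

In the rest of this proof, $\nabla$ and $\Delta$ refer to the hyperbolic metrics that $\lambda g$ induces on the leaves of $\Sigma$. We have $\nabla^2Q=Qh$. Put
$$\Psi=Q^2+|\nabla Q|^2.$$
This function vanishes exactly where $\kappa_u=0$. A change of the parameter $u$ multiplies $Q$ by a function that is constant on the leaves. So the transversal density $\Psi^{1/4}|du|$ is globally defined and continuous on $\Sigma\cap\{\lambda>0\}$.

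Fix $c>0$ and put $W=\Sigma\cap\{\lambda>c\}\cap\{\Psi>0\}$. This is an open union of leaves. The product $m$ of $\Psi^{1/4}|du|$ with the volume of the leaves is finite on $W$, because $\Sigma\cap\{\lambda\geq c\}$ is compact. The field
$$Y=\nabla\log\Psi^{1/4}=\frac{Q\nabla Q}\Psi$$
is globally defined and bounded on $W$. From $\nabla\Psi=4Q\nabla Q$ and $\Delta\Psi=4|\nabla Q|^2+4nQ^2$ we get
$$\Div_mY=\frac{\Delta\Psi^{1/4}}{\Psi^{1/4}}=\frac{|\nabla Q|^4+(n-2)Q^2|\nabla Q|^2+nQ^4}{\Psi^2}.$$
This function is bounded and positive, so $W$ is empty by Lemma \ref{L5}. Since $c$ is arbitrary, $\kappa_u\equiv0$. By \eqref{nf}, the metric $\lambda g$ is locally the product of $H^n$ and a Lorentzian surface of curvature $1$.

It remains to show that $\lambda$ has no zeros. Otherwise, apply Lemma \ref{L2} to $g$ near a boundary point of $\{\lambda>0\}$. We find an interval on which $\lambda>0$, with an endpoint $u_1$ at which $\lambda(u_1)=0$. On this interval the curve for $\lambda g$ is $\gamma/\sqrt\lambda$. By Lemma \ref{L3}, $\gamma$ stays in a fixed non-degenerate three-dimensional subspace. By continuity, $\gamma(u_1)$ and $\gamma'(u_1)$ lie in this subspace. But they span an isotropic plane, and a non-degenerate three-dimensional space contains no such plane. This proves Theorem \ref{T3}. $\Box$

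\section{Proof of Theorem \ref{T4}}\label{S6}

Put $g_0=2dvdu+(1+v^2)(du)^2$. In the coordinates $T=\arctan v$, $\vartheta=u+T$ we have
$$g_0=\frac{(d\vartheta)^2-(dT)^2}{\cos^2T}.$$
So $(\R^2,g_0)$ is the universal cover of $dS_2$. Its two isotropic line fields are interchanged by an isometry.

Let $M$ be complete, with the holonomy algebra $\mathfrak{sim}(n)$. Then case 2) of Theorem \ref{T3} holds, and $\lambda$ lies between two positive constants. Therefore $\lambda g$ is null complete. A null complete locally symmetric Lorentzian manifold is complete \cite{Laf}. So the universal cover of $(M,\lambda g)$ is $(\R^2\times H^n,g_0+h)$, and $g$ lifts to \eqref{ds} with $\phi=\lambda^{-1/2}$. The function $\phi$ is not constant, because $g$ is indecomposable.

Conversely, we show that \eqref{ds} is complete. Consider a geodesic with an affine parameter $t$, whose velocity has the constant square $e$. Define a new parameter by $d\tau=dt/\phi^2$, and denote $d/d\tau$ by a prime. Since $\phi$ and $1/\phi$ are bounded, it is enough to extend the geodesic to all values of $\tau$. The curve $x(\tau)$ is a geodesic of $H^n$ with a constant speed $J$, and
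$$u''=v\,u'^2,\qquad2u'v'+(1+v^2)u'^2+J^2=e\phi^2.$$
If $u'$ vanishes at a point, then $u$ is constant. The remaining geodesic equation then shows that $v''$ is constant, so the geodesic is complete.

Otherwise we may assume that $u'>0$, and we put $z=(u')^{-1/2}$. The two equations become
$$v=-2zz',\qquad4z''=(J^2-e\phi^2)z+z^{-3}.$$
The function $\Xi=4z'^2+z^2+z^{-2}$ satisfies
$$|\Xi'|=2\,|(J^2-e\phi^2+1)zz'|\leq C\,\Xi.$$
So $z$, $1/z$ and $z'$ are bounded on bounded intervals. Hence so are $u,u',v,v'$, and the geodesic is complete.

To obtain examples, take a closed hyperbolic manifold $K$ of dimension $n$ and a positive non-constant $2\pi$-periodic function $\phi$. The metric \eqref{ds} descends to $(\R/2\pi\Z)\times\R\times K$. It is conformal to $dS_2\times K$, so it is conformally flat and globally hyperbolic, with the Cauchy hypersurface $S^1\times K$. We have just shown that it is complete. Its function $\lambda=\phi^{-2}$ is not constant, so its holonomy algebra is $\mathfrak{sim}(n)$ by \cite[Theorem 3]{Gal}. $\Box$

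\section{The case of dimension 4}\label{S7}

By \eqref{Lp}, the scalar curvature of a conformally flat Walker metric is $-(n-2)(n+1)\lambda$. So for $n=2$ all these metrics solve Nordstr\"om's field equations, which require the Weyl tensor and the scalar curvature to vanish; see \cite{Gal}. Theorems \ref{T1} and \ref{T2} show that the closed solutions with special holonomy form four families. Examples in these families exist, respectively, on:
\begin{description}
\item[1)] the torus $T^4$;
\item[2)] the product of a circle and a three-dimensional Heisenberg nilmanifold;
\item[3)] the product of a circle and a hyperbolic torus bundle;
\item[4)] an Inoue surface.
\end{description}

Here is an explicit member of the last family. Let $r>1$ be the real root of $t^3-t-1$, and let $\zeta$ be one of its other roots, so that $|\zeta|^2=1/r$. On $(0,\infty)\times\R\times\mathbb C$ consider the metric
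$$g=2dvdu+\frac{|dz|^2}u.$$
It is the plane wave with $a=3/(4u^2)$. Let $\Gamma$ be generated by the map $(u,v,z)\mapsto(u/r,rv,\zeta z)$ and by the translations of $(v,z)$ by the vectors $(r^j,\zeta^j)$, $j=0,1,2$. The quotient is closed, conformally flat and incomplete, and its holonomy algebra is $\R^2$. By Corollary \ref{C1}, no example of this kind exists in a higher dimension.

Finally, the holonomy algebra $\mathfrak{sim}(2)$ does not occur for closed conformally flat four-manifolds. By Theorem \ref{T4}, it does occur for complete globally hyperbolic ones, with the Cauchy hypersurface $S^1\times K$, where $K$ is any closed surface of genus at least two.

\end{document}
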